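\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\cov}{\operatorname{cov}_k}
\newcommand{\cH}{\mathcal{H}}

\title{Covering grids with multiplicity: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many lines does it take to cover each nonzero point of $\{0,\dots,n-1\}^2$ at least $k$ times while missing the origin? Bishnoi, Boyadzhiyska, Das and den Bakker showed that the answer lies asymptotically between $(2-e^{-1/2})kn$ and $\sqrt2\,kn$, and that the upper bound is sharp for lines of slopes $0$, $\infty$ and $-1$. We give a short proof of these statements, with explicit error terms and without linear programming. The longest part of the original argument is replaced by an average over the three sides of a triangle. We also reprove their theorems on other grids, raising the constant in the lower bound from $1.055$ to $1.171$ for arbitrary square grids. A second argument raises the constant for the standard grid to $7/5$.
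\end{abstract}

\section{Introduction}

Alon and F\"uredi~\cite{AF} proved that it takes exactly $\sum_i(|S_i|-1)$ hyperplanes to cover a finite grid $S_1\times\dots\times S_d$ when one prescribed point has to stay uncovered. The problem becomes much harder if the other points must be covered several times, even in the real plane, which is our setting.

\begin{mydef}
An \emph{$n\times m$ grid} is a set $\Gamma=S_1\times S_2\subseteq\mathbb R^2$ with $|S_1|=n\ge2$, $|S_2|=m\ge2$ and $0\in S_1\cap S_2$. Its nonzero points on the coordinate axes are \emph{boundary points}, and its points off the axes are \emph{interior points}. For $k\ge1$, a \emph{$k$-cover} of $\Gamma$ is a multiset of lines that misses the origin and passes at least $k$ times through every other point of $\Gamma$. The least size of a $k$-cover is $\cov(\Gamma)$.
\end{mydef}

Ball and Serra~\cite{BS} obtained a general lower bound by the polynomial method. In the plane it reads
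\begin{equation}\label{eq:BS}
\cov(\Gamma)\ge k(n-1)+(m-1).
\end{equation}
The analogous problem for the hypercube was studied by Clifton and Huang~\cite{CH} and by Sauermann and Wigderson~\cite{SW}. Planar grids were taken up by Bishnoi, Boyadzhiyska, Das and den Bakker~\cite{BBDD}, who went beyond~\eqref{eq:BS} by constructing solutions to a dual linear program. Later work has dealt with triangular grids~\cite{BCH} and half-grids~\cite{BN}, but we know of no later proofs of the results of~\cite{BBDD}.

\medskip

Our aim is a simple proof of the main result of~\cite{BBDD}, which we take to be its bounds for the standard grid, Theorems~\ref{thm:standard} and~\ref{thm:three} below. The other three theorems of that paper need only a few lines each, so we include them and keep the original numbering. The first says that~\eqref{eq:BS} is attained by wide grids.

\begin{thm}[\cite{BBDD}]\label{thm:wide}
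Every $n\times m$ grid $\Gamma$ with $n\ge(k-1)(m-1)+1$ has $\cov(\Gamma)=k(n-1)+(m-1)$.
\end{thm}

For most grids the condition on $n$ is also necessary.

\begin{mydef}
A line that misses the origin is \emph{crossing} if it contains two boundary points. A grid is \emph{$\Delta$-generic} if no crossing line contains more than $\Delta$ interior points, and \emph{generic} if it is $0$-generic.
\end{mydef}

\begin{thm}[\cite{BBDD}]\label{thm:generic}
Every generic $n\times m$ grid $\Gamma$ satisfies
\[ \cov(\Gamma)\ge k(n-1)+\frac{k(m-1)^2}{n+m-2}. \]
The reverse inequality holds for every $n\times m$ grid whenever $\frac{n+m-2}{\gcd(n-1,m-1)}$ divides $k$.
\end{thm}

The remaining results concern square grids.

\begin{thm}\label{thm:square}
Let $\Gamma$ be an $n\times n$ grid. Then:
\begin{enumerate}[label=(\alph*)]
\item $\cov(\Gamma)\le\lceil\frac32k\rceil(n-1)$;
\item $\cov(\Gamma)\ge(4-2\sqrt2-o(1))k(n-1)$ as $n\to\infty$;
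\item if $\Gamma$ is $\Delta$-generic, where $0\le\Delta<2(n-1)$, then $\cov(\Gamma)\ge\bigl(2-\frac{n-1}{2(n-1)-\Delta}\bigr)k(n-1)$.
\end{enumerate}
\end{thm}

Parts (a) and (c) are as in~\cite{BBDD}, where the range of $\Delta$ is implicit. Part (b) appears there with the constant $10-4\sqrt5\approx1.0557$, and with $4-2\sqrt2\approx1.1716$ only when the origin is a corner of the grid.

\medskip

We come now to the main result, on the \emph{standard grid} $\Gamma_n=\{0,1,\dots,n-1\}^2$. Its two parts are stated in~\cite{BBDD} with error terms $o(kn)$, as $n,k\to\infty$ in the first and as $n\to\infty$ in the second. We prove them in the following sharper form.

\begin{thm}\label{thm:standard}
For all $n\ge2$ and $k\ge1$,
\[ (2-e^{-1/2})\,k(n-1)\le\cov(\Gamma_n)\le\sqrt2\,k(n-1)+k+2(n-1). \]
\end{thm}

\begin{thm}\label{thm:three}
For all $n\ge2$ and $k\ge1$, a $k$-cover of $\Gamma_n$ by lines of slopes $0$, $\infty$ and $-1$ has at least $\sqrt2\,k(n-1)-k/2$ lines.
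\end{thm}

The greatest saving is in Theorem~\ref{thm:three}. The original proof sets up a weighting with $n$ unknowns, derives and solves a recurrence for them, locates a cut-off, and checks by induction that no weight is negative. We observe instead that, after linear interpolation, the covering condition holds at every \emph{real} point of the square. Adding three inequalities then finishes the proof.

For Theorem~\ref{thm:standard} the saving is more modest. The construction is that of~\cite{BBDD}, and our lower bound uses the same geometric facts as the weighting in~\cite{BBDD}. Counting directly removes the linear program, the choice of a cut-off, the asymptotics of harmonic sums and the error term. We also give a second proof of the lower bound, based on a different idea, which yields a better constant than $2-e^{-1/2}\approx1.3935$.

\begin{thm}\label{thm:ellipse}
As $n\to\infty$, we have $\cov(\Gamma_n)\ge(\frac75-o(1))k(n-1)$, uniformly in $k$.
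\end{thm}

Section~\ref{sec:framework} contains one count and one construction. We apply them to Theorems~\ref{thm:wide} and~\ref{thm:generic} in Section~\ref{sec:wide}, and to Theorem~\ref{thm:square} in Section~\ref{sec:general}. The standard grid is treated in Section~\ref{sec:standard}, which uses none of the earlier results. Section~\ref{sec:conclusion} lists what remains open.

\section{The counting framework}\label{sec:framework}

Throughout the paper we write $N=n-1$ and $M=m-1$. In proofs of lower bounds, $\cH$ is a $k$-cover and $L$ is its size. Lines of $\cH$ are always counted with multiplicity.

\begin{lem}\label{lem:count}
Let $\cH$ be a $k$-cover of an $n\times m$ grid $\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item At most $L-kN$ lines of $\cH$ have no boundary point on the $x$-axis, and at most $L-kM$ have none on the $y$-axis.
\item Let $X$ be a set of nonzero points of $\Gamma$. If every line contains at most $p$ points of $X$, and every crossing line at most $q\le p$, then
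\[ (2p-q)L\ge k|X|+k(p-q)(N+M). \]
\end{enumerate}
\end{lem}

\begin{proof}
A line of $\cH$ meets each axis at most once, which gives (a). It follows that at least $k(N+M)-L$ lines of $\cH$ are crossing. Counting incidences with $X$, we get $k|X|\le pL-(p-q)\bigl(k(N+M)-L\bigr)$, which is (b).
\end{proof}

The next lemma merges three constructions from~\cite{BBDD}.

\begin{lem}\label{lem:build}
If $a,b\ge0$ are integers with $a+b=k$, then every $n\times m$ grid $\Gamma$ satisfies
\[ \cov(\Gamma)\le aN+bM+\max\{bN,aM\}. \]
\end{lem}

\begin{proof}
Take $a$ copies of each vertical grid line and $b$ copies of each horizontal one, leaving out the axes. This covers the interior points $k$ times. Now list every boundary point of the $x$-axis $b$ times, and in a second list every boundary point of the $y$-axis $a$ times. Pad the shorter list with boundary points of its own axis, and join corresponding entries by lines.
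\end{proof}

\section{Wide rectangular grids}\label{sec:wide}

To keep the paper self-contained we prove~\eqref{eq:BS} as well. The tool is Lagrange interpolation, used as in the proofs of the Combinatorial Nullstellensatz in~\cite{KP,Las}.

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
The upper bound is Lemma~\ref{lem:build} with $a=k-1$ and $b=1$. For the lower bound, let $f(x,y)$ be the product of the $L$ linear polynomials defining the lines of $\cH$, and set
\[ g(x)=\sum_{t\in S_2}\frac{f(x,t)}{\prod_{t'\in S_2\setminus\{t\}}(t-t')}. \]
By Lagrange interpolation this operation annihilates the monomials $x^iy^j$ with $j<M$, so $\deg g\le L-M$. At $x=0$ exactly one summand is nonzero, so $g\ne0$. For each nonzero $s\in S_1$ and each $t\in S_2$, at least $k$ factors of $f$ vanish at $(s,t)$, so $(x-s)^k$ divides every summand. Hence $kN\le\deg g\le L-M$.
\end{proof}

The lower bounds in Theorems~\ref{thm:generic} and~\ref{thm:square}(c) are counting versions of the weightings in~\cite{BBDD}.

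\begin{proof}[Proof of Theorem~\ref{thm:generic}]
In a generic grid, a line of $\cH$ through an interior point misses the boundary points of some axis. If that is the $x$-axis, the line is not vertical and has at most $N$ interior points. If it is the $y$-axis, the line is not horizontal and has at most $M$. By Lemma~\ref{lem:count}(a),
\[ kNM\le N(L-kN)+M(L-kM), \]
that is, $L\ge kN+\frac{kM^2}{N+M}$. For the reverse inequality, apply Lemma~\ref{lem:build} with the integers $a=\frac{kN}{N+M}$ and $b=\frac{kM}{N+M}$.
\end{proof}

\section{Square grids}

\subsection{General results}\label{sec:general}

For part (b) we count the points near the perimeter of the grid, so that the position of the origin plays no role. Nested convex polygons are used in a similar way in~\cite{BCH}.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
(a) Apply Lemma~\ref{lem:build} with $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$.

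\medskip
(b) Let $h=\lfloor(1-1/\sqrt2)n\rfloor$, and let $X$ consist of the nonzero grid points in the first $h$ or last $h$ rows or columns. Then $|X|\ge4h(n-h)-1$. The set $X$ lies on the perimeters of $h$ nested axis-parallel rectangles. A crossing line is not parallel to an axis, so it meets each perimeter at most twice. Lemma~\ref{lem:count}(b) with $p=n$ and $q=2h$ gives
\[ \frac Lk\ge\frac{4h(n-h)-1+2N(n-2h)}{2(n-h)}=(4-2\sqrt2)n-O(1). \]

(c) If $\Delta\le N$, apply Lemma~\ref{lem:count}(b) to the $N^2$ interior points, with $p=N$ and $q=\Delta$. This gives $(2N-\Delta)L\ge kN(3N-2\Delta)$, as required. If $\Delta>N$, the claim follows from $L\ge kN$.
\end{proof}

\subsection{Standard grids}\label{sec:standard}

Recall that $N=n-1$, so $\Gamma_n=\{0,\dots,N\}^2$. We begin with the construction from~\cite{BBDD}.

\begin{proof}[Proof of Theorem~\ref{thm:standard} (upper bound)]
Put $T=\lceil\sqrt2N\rceil$ and $\varphi(i)=\lceil ki/T\rceil$, and take
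\begin{enumerate}[label=(\roman*)]
\item $\varphi(i)$ copies of each of the lines $x=i$ and $y=i$, for $1\le i\le N$;
\item $k-\varphi(s)$ copies of the line $x+y=s$, for $1\le s\le T$.
\end{enumerate}
A nonzero grid point $(x,y)$ lies on $\varphi(x)+\varphi(y)\ge\varphi(x+y)$ lines from (i), and on $\max\{0,k-\varphi(x+y)\}$ lines from (ii). So this is a $k$-cover, and its size is at most
\[ \frac{kN(N+1)}{T}+2N+\frac{k(T-1)}2\le\sqrt2\,kN+k+2N. \qedhere \]
\end{proof}

The lower bound counts incidences first on the axes and then on the lines of slope $-1$. The second count also appears, for conical grids, in Bishnoi and Nene~\cite[Lemma 2.1]{BN}.

\begin{proof}[Proof of Theorem~\ref{thm:standard} (lower bound)]
Call a grid point \emph{high} if $x+y>N$. The high points lie on lines $D_1,\dots,D_N$ of slope $-1$, where $D_j$ contains $j$ of them. Let $d_j$ be the multiplicity of $D_j$ in $\cH$, and let $B$ be the number of other lines of $\cH$ that contain a high point.

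A line of $\cH$ has at most two boundary points, and if it has two, then it has no high point. The lines $D_j$ have no boundary points. As the $2N$ boundary points are covered $k$ times, $2kN\le2L-B-2\sum_jd_j$, that is,
\begin{equation}\label{eq:axes}
L\ge kN+\frac B2+\sum_{j=1}^Nd_j.
\end{equation}
Each of the $B$ lines meets $D_j$ only once, so $d_j\ge k-B/j$. Therefore
\[ \sum_{j=1}^Nd_j=\int_0^Nd_{\lceil t\rceil}\,dt\ge\int_{N/\sqrt e}^N\Bigl(k-\frac Bt\Bigr)dt=(1-e^{-1/2})kN-\frac B2. \]
Substituting this into~\eqref{eq:axes} gives $L\ge(2-e^{-1/2})kN$.
\end{proof}

Next we show that the construction is asymptotically optimal for its three slopes. We average over segments because all projections of a segment are uniform. Measures with uniform projections are a familiar tool in plank problems; see Gardner~\cite{Gar}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $0\le i\le N$, let $u(i)$ be the mean of the multiplicities of $x=i$ and $y=i$ in $\cH$, so that $u(0)=0$. For $1\le s\le2N$, let $v(s)$ be the multiplicity of $x+y=s$, and set $v(0)=k$. Averaging the covering conditions at $(x,y)$ and $(y,x)$ gives
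\begin{equation}\label{eq:cover}
u(x)+u(y)+v(x+y)\ge k
\end{equation}
at every nonzero grid point, and~\eqref{eq:cover} also holds at the origin.

Extend $u$ and $v$ linearly between consecutive integers. The lines on which $x$, $y$ or $x+y$ is an integer cut $[0,N]^2$ into triangles whose vertices are grid points, and the left side of~\eqref{eq:cover} is affine on each of them. Hence~\eqref{eq:cover} holds on all of $[0,N]^2$.

Let $c=\sqrt2-1$, and write
\[ U_1=\int_0^{cN}u,\qquad U_2=\int_{cN}^Nu,\qquad V_1=\int_0^Nv,\qquad V_2=\int_N^{(1+c)N}v. \]
The trapezoid rule is exact for the nonnegative functions $u$ and $v$, so $2U_1+2U_2+V_1+V_2\le L+k/2$, where $k/2$ comes from $v(0)$.

Now average~\eqref{eq:cover} over each side of the triangle with vertices $O=(0,0)$, $P=(N,0)$ and $Q=(cN,N)$, and multiply by $N$:
\begin{align*}
OP:&& U_1+U_2+V_1&\ge kN,\\
OQ:&& U_1+U_2+\frac{U_1}{c}+\frac{V_1+V_2}{1+c}&\ge kN,\\
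PQ:&& U_1+U_2+\frac{U_2}{1-c}+\frac{V_2}{c}&\ge kN.
\end{align*}
Add these inequalities with the weights $2c$, $c(1-c)$ and $(1-c)^2$, whose sum is $1+c=\sqrt2$. Each $U_i$ gets the coefficient $(1+c)+(1-c)=2$. Since $1-c=\sqrt2\,c$, each $V_i$ gets the coefficient $c^2+2c=1$. Thus
\[ L+k/2\ge2U_1+2U_2+V_1+V_2\ge\sqrt2\,kN. \qedhere \]
\end{proof}

This completes the proof of the main result. To improve its constant we keep~\eqref{eq:axes} and weight the high points by the projection of a sphere onto an ellipse. This is the density of Archimedes that solves Tarski's plank problem for a disc; see~\cite{Bez} for a survey of that problem. Continuous densities have been applied to another discrete covering problem in~\cite{ABFV}.

\begin{proof}[Proof of Theorem~\ref{thm:ellipse}]
Consider the quadratic form
\[ q(x,y)=4x^2+7xy+4y^2=\tfrac{15}4(x+y)^2+\tfrac14(x-y)^2=\tfrac{15}{16}x^2+4\bigl(y+\tfrac78x\bigr)^2. \]
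We have $q(1,-1)=1$. On integer vectors with $x+y\ne0$, the value of $q$ is an integer not less than $15/4$, and so is at least $4$. Put $r=N/5$, $z_0=(3r,3r)$ and $R=15r^2/4$, and let $E$ be the ellipse $q(z-z_0)<R$. The formulas for $q$ show that $r<x,y<N$ and $x+y>N$ on $E$, so all integer points of $E$ are high grid points. With $\varepsilon=N^{-1/4}$, define
\[ \rho(z)=\frac1{\pi\sqrt{R-q(z-z_0)}},\qquad w(z)=\min\{\rho(z),\varepsilon\}\qquad(z\in E). \]
The \emph{weight} of a set is the sum of $w$ over its integer points in $E$.

A line with at most one integer point has weight at most $\varepsilon$. Parametrise any other line that meets $E$ as $z_1+t\xi$, with $z_1,\xi\in\mathbb Z^2$ and $\xi$ primitive. Along this line, $R-q(z-z_0)=q(\xi)(\lambda^2-(t-t_0)^2)$ for some $t_0$ and some $\lambda>0$. Hence $\int\rho\,dt=q(\xi)^{-1/2}$ over its chord in $E$. On each half of the chord $w$ is monotone with values in $[0,\varepsilon]$, so the weight of the line is within $2\varepsilon$ of $\int w\,dt$. Thus lines of slope $-1$ have weight at most $1+2\varepsilon$, and all other lines have weight at most $\frac12+2\varepsilon$.

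There are at least $2r-3$ integers $s$ with $|s-6r|\le r-1$. For each of them, the line $x+y=s$ has $\lambda^2=R-\frac{15}4(s-6r)^2\ge\frac{15}4(2r-1)$. So $\varepsilon\lambda\to\infty$, and uniformly in $s$,
\[ \int w\,dt=\int_{-1}^1\min\Bigl\{\frac1{\pi\sqrt{1-\tau^2}},\,\varepsilon\lambda\Bigr\}\,d\tau=1-o(1). \]
The weight of $E$ is therefore at least $(\frac25-o(1))N$. Summing the weights of the lines of $\cH$, and using~\eqref{eq:axes}, we obtain
\[ \bigl(\tfrac25-o(1)\bigr)kN\le(1+4\varepsilon)\Bigl(\frac B2+\sum_jd_j\Bigr)\le(1+4\varepsilon)(L-kN). \qedhere \]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The constant for the standard grid now lies between $7/5$ and $\sqrt2$. The authors of~\cite{BBDD} expect the upper value to be correct, and we have not settled this.

\begin{ques}[\cite{BBDD}]
Is $\cov(\Gamma_n)=(\sqrt2+o(1))k(n-1)$ as $n,k\to\infty$?
\end{ques}

The proof of Theorem~\ref{thm:three} does not extend directly to other slopes, since their interpolated multiplicities need not be affine on the small triangles.

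For arbitrary square grids the gap is wider. Theorems~\ref{thm:square} and~\ref{thm:standard} place the answer to the following question between $4-2\sqrt2$ and $\sqrt2$.

\begin{ques}
What is the largest $\gamma$ such that every $n\times n$ grid $\Gamma$ satisfies $\cov(\Gamma)\ge(\gamma-o(1))k(n-1)$ as $n\to\infty$?
\end{ques}

\end{document}
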